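# A Reid–Tai criterion for wild quotient singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define the age of a representation of a finite subgroup of the additive group in characteristic $p$, by the rule which gives the usual age for subgroups of the multiplicative group. For any action of a finite group on a smooth variety, we prove that the quotient is log terminal if these ages exceed $(1-1/p)n$, where $p^n$ is the $p$-part of the order of the stabilizer. The constant is optimal for all $p$ and $n$. Conversely, for linear actions log terminality forces these ages to be at least $1$. We also prove Jordan's theorem for the stabilizers of log canonical quotients, and show that $M_g$ has terminal singularities in every characteristic when $g$ is large.

## Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let a finite group $G$ act faithfully on a smooth quasi-projective variety $X$ of dimension $d$. This paper is about the singularities of $Y=X/G$. If the stabilizers have order prime to $p$, then $Y$ is log terminal, and the Reid–Tai criterion [Rei87, Tai82] decides from the tangent representations whether it is canonical or terminal. In the wild case $Y$ need not even be log canonical. Yasuda's list of open problems begins by asking when a wild quotient belongs to one of these classes, and for a representation-theoretic criterion [Yas21, Problems 3.1 and 3.2].

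The question is tied to the moduli of $G$-torsors over $\operatorname{Spec}k((t))$, studied by Harbater [Har80] and by Tonini and Yasuda [TY20]. For a linear action, the wild McKay correspondence [Yas24a] expresses discrepancies through the dimensions of the level sets of a function $v$ on this moduli space. This has been worked out for cyclic $p$-groups [Yas14, TaY21, Tan21], for $\mathbb Z/p\rtimes\mathbb Z/m$ [TvY26], and for permutation representations [Yas24b].

Yamamoto found two obstacles to a general answer. The function $v$ is not determined by the ramification filtration [Yam21], and it is not enough to test cyclic subgroups [Yam18]. Moreover, wild actions are usually not linearizable, and in the nonlinear case the known results concern special families, such as the surface singularities of [Art75, Pes83].

We give a criterion which applies to every finite group and every action, linear or not. The subgroups to be tested are those which embed in a one-dimensional affine algebraic group.

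Let $E\neq1$ be a finite group and let $\iota$ be an injective homomorphism from $E$ to $k^\times$ or to $(k,+)$. We call $\iota$ *multiplicative* or *additive* accordingly. Let $V$ be a representation of $E$ over $k$. By Lagrange interpolation, the orbit map $e\mapsto v\cdot e$ of a vector $v$ is a polynomial in $\iota(e)$ of degree less than $|E|$, with coefficients in $V$. Call its degree $\deg v$. Choose a basis $v_1,\dots,v_d$ adapted to the filtration of $V$ by degree, and put
$$\operatorname{age}(V,\iota)=\frac1{|E|}\sum_{i=1}^d\deg v_i .$$
For multiplicative $\iota$ this is the usual age. For $E=\mathbb Z/p$ with Jordan blocks of sizes $d_\lambda$ it is $\frac1p\sum_\lambda\binom{d_\lambda}2$.

The *additive* and *multiplicative ages at* $x\in X(k)$ are the numbers $\operatorname{age}(T_xX,\iota)$, for all nontrivial subgroups $E$ of the stabilizer $G_x$ and all $\iota$ of the given kind. Let $p^{n(x)}$ be the order of a Sylow $p$-subgroup of $G_x$. Let $B$ be the $\mathbb Q$-divisor on $Y$ such that $K_Y+B$ pulls back to $K_X$. It is zero when $G$ acts freely in codimension one.

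**Theorem A.**

1. *If at every $x\in X(k)$ all additive ages are $>(1-1/p)\,n(x)$, then $(Y,B)$ is klt. If they are all $\ge(1-1/p)\,n(x)$, then $(Y,B)$ is log canonical.*
2. *Suppose that $G$ acts freely in codimension one and that at every $x$ all additive ages are $\ge n(x)+1$. Then $Y$ is canonical (resp. terminal) if and only if all multiplicative ages are $\ge1$ (resp. $>1$).*
3. *Suppose that $X=V$ is a representation. If $(Y,B)$ is klt, then all additive ages are $\ge1$. If it is log canonical, then $\operatorname{age}(V,\iota)\ge1-1/|E|$ for every additive $\iota\colon E\to k$.*

The constant in (1) is optimal for every $p$ and every value of $n(x)$ (Example 4.5). For linear actions with $p^2\nmid|G|$, parts (1) and (3) combine to an equivalence, which is Yasuda's criterion when $G=\mathbb Z/p$.

For a general linear action the sufficient condition and the necessary one differ by a factor of at most $\log_p|G|$. Neither implication can be reversed (Example 4.5 and Remark 4.6), and we do not decide the cases in between.

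The method used for (3) also restricts the groups which can occur.

**Theorem B.** *Suppose that $(Y,B)$ is log canonical and let $x\in X(k)$. Then*
$$(p-1)\,n(x)\le \frac{d(3d-1)}2,$$
*and $(p-1)\,n(x)\le d(d-1)/2$ if the action is linear. Moreover $G_x$ has an abelian normal subgroup of order prime to $p$ whose index is bounded in terms of $d$ alone.*

Thus a log canonical quotient is tame when $p$ is large compared with $d$. Theorem A also gives a wild counterpart, in large genus, of the analysis of the singularities of $M_g$ by Harris and Mumford [HM82].

**Corollary C.** *There is an integer $g_0$, independent of $p$, such that the coarse moduli space $M_g$ of smooth curves over $k$ has terminal singularities for all $g\ge g_0$.*

Here is the idea behind parts (1) and (2) of Theorem A. A divisor over $Y$ determines a generic arc of $Y$, and the arc determines a formal torsor. Let $H$ be its monodromy group and $u$ its last upper ramification break. The last ramification group comes with an embedding $\iota$ as above. We bound the log discrepancy below in terms of
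$$(u+1)\operatorname{age}(T_xX,\iota)-N,$$
where $N$ is the number of parameters needed to define the torsor.

The first term comes from divided differences along the conjugates of a uniformizer. These operators see only the linear part of the action, and their leading terms involve only the last ramification group. This is why elementary abelian subgroups and tangent spaces suffice. When $H$ is a $p$-group, Artin–Schreier theory gives $N\le(1-1/p)(u+1)\log_p|H|$, so the two terms can be compared. No resolution of singularities is used.

Several ingredients have earlier sources.

- Comparing a weight with the dimension of a space of torsors is Yasuda's strategy [Yas24a, Yas24b].
- Our parameter count follows the induction on the group used in [Har80, TY20]. See also [OP10], and [Zha26, §§5.11–5.14] for dimension estimates in the linear wild McKay setting.
- Proposition 4.2 is a variant of the change of variables lemma of Denef and Loeser [DL99]. Generic arcs were used in ramification theory by Borger [Bor04].
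- The filtration by degree appears in the representation theory of $\mathbb G_a$ [Fri18]. Our choice of interpolation nodes is modelled on Bhargava's $P$-orderings [Bha97].

Section 1 fixes conventions, and Section 2 contains basic facts on ages and log discrepancies. Section 3 proves the two results on formal torsors that we need. The theorems are proved in Section 4.

## 1. Notation and terminology

Varieties are irreducible. Groups act on the right on varieties and tangent vectors, and on the left on functions and differentials. The definition of the age makes sense over any algebraically closed field $\Omega\supseteq k$, and we use it in this generality.

Let $K=\Omega((t))$. We write $\operatorname{ord}$ for the valuation of its separable closure with $\operatorname{ord}t=1$. Let $L/K$ be a finite Galois extension with group $H\ne1$. It is totally ramified. Let $s$ be a uniformizer of $L$, and put $v_L=|H|\operatorname{ord}$ and $i(h)=v_L(hs-s)$.

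Let $l\ge0$ be the largest integer for which the group $Z=\{h: i(h)\ge l+1\}$ is nontrivial. We call $Z$ the *last ramification group*. Its index $u$ in the upper numbering is the *last break*. By [Ser79, IV, §3, Lemma 3],
$$|H|(u+1)=\sum_{h\in H}\min(i(h),l+1).\tag{1.1}$$

For $z\in Z$ let $\iota(z)$ be the residue of $zs/s$ if $l=0$, and of $(zs-s)/s^{l+1}$ if $l>0$. By [Ser79, IV, §2] this is an embedding of $Z$. It is multiplicative when $p\nmid|H|$, in which case $l=u=0$, and additive otherwise. In both cases
$$(zs-z's)/s^{l+1}\equiv\iota(z)-\iota(z')\pmod{s}.\tag{1.2}$$

A *divisorial valuation* is a positive multiple of $\operatorname{ord}_D$, where $D$ is a prime divisor on a normal birational model. For a divisorial valuation $w_0$ with center on $Y$, we write $A(w_0)$ for the log discrepancy with respect to $(Y,B)$, extended homogeneously in $w_0$. The pair is klt (resp. log canonical) if $A(w_0)>0$ (resp. $\ge0$) for all such $w_0$. When $B=0$, the variety $Y$ is canonical (resp. terminal) if $A(\operatorname{ord}_D)\ge1$ (resp. $>1$) for all exceptional $D$.

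We write $A_X$ for log discrepancies on $X$. Since $X$ is smooth, $A_X(\operatorname{ord}_D)$ is at least the codimension of the center of $D$. A monomial valuation with integer weights $a_i\ge0$ in local coordinates has $A_X=\sum a_i$.

## 2. Preliminaries

### 2.1. Some results on ages

Let $\iota\colon E\to\Omega$ be an additive or multiplicative embedding and put $q=|E|$. For $0\le j\le q$ set
$$I_j=\Big\{\sum_e c_e\,e\in\Omega[E]\ :\ \sum_ec_e\,\iota(e)^a=0\text{ for }0\le a<j\Big\}.$$
For a nonempty subset $T\subseteq E$ define the divided difference
$$\mu_T=\sum_{e\in T}\Big(\prod_{e'\in T\setminus\{e\}}(\iota(e)-\iota(e'))\Big)^{-1}e\ \in\ \Omega[E].$$

**Lemma 2.1.** *The subspace $I_j$ is an ideal of dimension $q-j$, spanned by the $\mu_T$ with $|T|=j+1$. If $M$ is the dual of a representation $V$, then*
$$q\cdot\operatorname{age}(V,\iota)=\sum_{j\ge1}\dim I_jM .$$

*Proof.* View $\Omega[E]$ as the dual of the space of functions on $E$. Then $I_j$ is the annihilator of the polynomials in $\iota$ of degree $<j$. These form a translation invariant subspace of dimension $j$, so $I_j$ is an ideal of dimension $q-j$.

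If $|T|=j+1$, then $\mu_T(\varphi)$ is the coefficient of degree $j$ in the polynomial interpolating $\varphi$ on $T$. Hence $\mu_T\in I_j$. Conversely, suppose that all these $\mu_T$ kill $\varphi$. Subtract from $\varphi$ the polynomial of degree $<j$ which agrees with it on a fixed set $T_0$ of $j$ elements. Applying $\mu_{T_0\cup\{e\}}$ shows that the difference vanishes at every $e$. So the $\mu_T$ span $I_j$.

Finally, $\deg v<j$ if and only if $v\cdot I_j=0$, that is, if and only if $v$ is orthogonal to $I_jM$. So an adapted basis has exactly $\dim I_jM$ vectors of degree $\ge j$. ∎

In particular the age is additive in direct sums, and the regular representation has age $(q-1)/2$.

**Lemma 2.2.** *Let $1\ne E\subseteq H\subseteq G$ be subgroups, let $x\in X(\Omega)$ be fixed by $H$, and let $\iota\colon E\to\Omega$ be an embedding. There are a point $x'\in X(k)$ fixed by $H$ and an embedding $\iota'\colon E\to k$ of the same kind such that $\operatorname{age}(T_{x'}X,\iota')=\operatorname{age}(T_xX,\iota)$.*

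*Proof.* The pairs $(x,\iota)$ of the given kind are the points of a $k$-scheme of finite type. By Lemma 2.1, $|E|$ times the age is a sum of ranks of maps between vector bundles on this scheme. It is therefore constant on a dense open subset of the closure of the given point. That subset has a $k$-point. ∎

### 2.2. Some results on log discrepancies

Let $F/k$ be a function field of dimension $d$, and let $w$ be a divisorial valuation of $F$. Choose $z_1,\dots,z_d\in\mathcal O_w$ such that $z_1$ is a uniformizer and the $dz_i$ form a basis of $\Omega^1_{\mathcal O_w/k}$. For a nonzero $d$-form $\eta$ put
$$A_w(\eta)=w\Big(\eta\Big/\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_d\Big).$$
Let $F/F'$ be finite and separable, let $w'=w|_{F'}$, and let $\eta$ be a nonzero $d$-form of $F'$. Put
$$\delta_w(F/F')=A_w(\eta)-A_{w'}(\eta).$$
This is independent of $\eta$ and additive in towers. It is nonnegative, because logarithmic forms pull back to logarithmic forms.

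Now let $w$ be a divisorial valuation of $k(X)$ with center on $X$, and let $w_0$ be its restriction to $k(Y)$. Let $\omega$ generate the canonical sheaf of $X$ at the center of $w$. For sufficiently divisible $m$, a local generator of $m(K_Y+B)$ pulls back to a unit times $\omega^{\otimes m}$. Hence, for any nonzero $d$-form $\eta$ of $k(Y)$,
$$A(w_0)=A_{w_0}(\eta)+w(\omega/\eta)=A_X(w)-\delta_w(k(X)/k(Y)).\tag{2.1}$$

We say that an automorphism $\sigma$ of $F$ *has level $\ge c$* if $w(\sigma f-f)\ge w(f)+c$ for all $f\in F$. For $c>0$, the nonzero $f$ satisfying this inequality form a multiplicative group. So it is enough to check the inequality on a subring with fraction field $F$. For the monomial valuations used below it is enough to check it on the coordinates.

**Lemma 2.3.** *If $\sigma$ has order $p$ and level $\ge c>0$, then $\delta_w(F/F^\sigma)\ge(p-1)c$. If all elements of a group $P$ of automorphisms of order $p^n$ have level $\ge1$, then $\delta_w(F/F^P)\ge n(p-1)$.*

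*Proof.* Since $\sigma$ preserves $w$, the ring $\mathcal O_w$ is free of rank $p$ over the valuation ring $\mathcal O'$ of $F^\sigma$. Let $\varpi$ and $\varpi'$ be uniformizers of these two rings. We have $\mathcal O_w=\mathcal O'[f]$, where $f=\varpi$ if the ramification index is $p$, and $f$ is a unit if it is $1$. In both cases $w(\varpi')-w(\varpi)=(p-1)w(f)$.

We have $\Omega^1_{\mathcal O_w/\mathcal O'}\simeq\mathcal O_w/(\mathfrak d)$ with $\mathfrak d=\prod_{a=1}^{p-1}(f-\sigma^af)$. Taking determinants,
$$\delta_w(F/F^\sigma)=w(\mathfrak d)+w(\varpi)-w(\varpi')\ge(p-1)(w(f)+c)-(p-1)w(f).$$
This proves the first claim. For the second, apply it to each step of a composition series of $P$. ∎

## 3. Formal torsors

In this section $\Omega\supseteq k$ is algebraically closed and $K=\Omega((t))$.

### 3.1. Fields of definition

For an algebraically closed field $F$ between $k$ and $\Omega$, let $\Gamma_F$ be the absolute Galois group of $F((t))$, with separable closures taken inside that of $K$. Finite separable extensions of $F((t))$ are defined by Eisenstein polynomials, so they are linearly disjoint from $K$. Hence $\Gamma_\Omega\to\Gamma_F$ is surjective.

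A Galois extension $L/K$ with group $H$ is *defined over* $F$ if $\Gamma_\Omega\to H$ factors through $\Gamma_F$. In that case $L=L'\otimes_{F((t))}K$ for an extension $L'/F((t))$ with group $H$, and a uniformizer of $L'$ is a uniformizer of $L$.

**Proposition 3.1.** *Let $L/K$ be Galois with group $H$ of order $p^ne$, where $p\nmid e$, and with all upper breaks $\le u$. Put*
$$\nu=\lfloor u\rfloor-\lfloor u/p\rfloor\ \text{ if }e=1,\qquad \nu=\lceil u\rceil\ \text{ otherwise}.$$
*Then $L$ is defined over an algebraically closed field $k'$ with $\operatorname{trdeg}(k'/k)\le n\nu$.*

*Proof.* We use induction on $n$. If $n=0$, then $L=K(t^{1/e})$ is defined over $k$.

Let $n>0$, let $P$ be the wild inertia subgroup of $H$, and let $\rho\colon\Gamma_\Omega\to H$ be the given surjection. Let $C$ be the $p$-torsion subgroup of the center of $P$. It is normal in $H$, of order $p^r$ with $r\ge1$. By induction, $\rho$ modulo $C$ is defined over a field $F$ of transcendence degree at most $(n-r)\nu$.

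A field of characteristic $p$ has $p$-cohomological dimension at most one, so $H^2(\Gamma_F,C)=0$. Thus $\Gamma_F\to H/C$ lifts to $\rho_0\colon\Gamma_F\to H$. Then $\rho=c\cdot\rho_0$ for a $1$-cocycle $c$ of $\Gamma_\Omega$ with values in $C$.

Put $\tau=t^{1/e}$. The Galois action on $C$ factors through the cyclic group $H/P$ of the extension generated by $\tau$. Let $C_j\subseteq C\otimes_{\mathbb F_p}k$ be the eigenspace on which $H/P$ acts as it does on $\tau^j$. Artin–Schreier theory, followed by taking $H/P$-invariants, gives
$$H^1(\Gamma_{F'},C)=\bigoplus_{j>0,\ p\nmid j}(C_j\otimes_kF')\,\tau^{-j},$$
naturally in the algebraically closed field $F'\supseteq F$. Let $(c_j)$ be the coordinates of the class of $c$.

We claim that $c_j$ is defined over $F$ for $j>eu$. Let $\sigma\in\operatorname{Aut}(\Omega/F)$ act on $K$ coefficientwise. Extend it to the separable closure of $K$ so that it fixes the separable closure of $F((t))$. Conjugation by $\sigma$ preserves the upper ramification filtration of $\Gamma_\Omega$ and fixes $\rho_0$. It carries $\rho$ to $c^\sigma\cdot\rho_0$, where the class of $c^\sigma$ has coordinates $(\sigma c_j)$.

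Both $c\cdot\rho_0$ and $c^\sigma\cdot\rho_0$ are trivial on $\Gamma_\Omega^b$ for all $b>u$. So $c^\sigma-c$ vanishes on these groups. Now $\Gamma_\Omega^b$ is the ramification group of $K(\tau)$ of upper index $eb$, and the break of an Artin–Schreier class in the above reduced form is its pole order. Hence $\sigma c_j=c_j$ for $j>eu$. The fixed field of $\operatorname{Aut}(\Omega/F)$ is $F$, so the claim follows.

Let $k'$ be the algebraic closure of the field generated over $F$ by the coordinates of the $c_j$ with $j\le eu$. The dimensions of any $e$ consecutive $C_j$ add up to $r$, and only the $j$ prime to $p$ occur. So we have adjoined at most $r\nu$ elements. The class of $c$ comes from $\Gamma_{k'}$. Coboundaries also factor through $\Gamma_{k'}$, so $c$ and $\rho$ do. ∎

If $m=\lfloor u\rfloor$, then $\lfloor u/p\rfloor=\lfloor m/p\rfloor\ge(m+1)/p-1$. Therefore
$$\lfloor u\rfloor-\lfloor u/p\rfloor\le(1-1/p)(u+1).\tag{3.1}$$

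### 3.2. Divided differences

**Proposition 3.2.** *Let $L/K$ be Galois with group $H\neq1$, induced by an extension $L'/k'((t))$ with uniformizer $s$. Let $Z$, $u$ and $\iota$ be as in Section 1. For every subset $T\subseteq Z$ with $j+1$ elements there are $c_h\in\mathcal O_{L'}$, for $h\in H$, and $\Pi\in\mathcal O_{L'}$ such that:*

1. *$\sum_hc_h\,h$ reduces to $\mu_T$ modulo $s$;*
2. *$\sum_hc_h\,h(b)\in\Pi\,\mathcal O_L$ for all $b\in\mathcal O_L$;*
3. *$\operatorname{ord}\Pi=j(u+1)/|Z|$.*

*Proof.* Let $S\subseteq H$ consist of $T$ together with $j$ elements from each nontrivial coset of $Z$. Put
$$\Pi=s^{j(l+1)}\prod_{h'\in S\setminus T}(s-h's),\qquad d_h=\prod_{h'\in S\setminus\{h\}}(hs-h's)\quad(h\in S).$$
Set $c_h=\Pi/d_h$ for $h\in S$, and $c_h=0$ otherwise.

The function $i$ is constant on each nontrivial coset of $Z$, with value at most $l$. Let $m$ be the sum of these values over the nontrivial cosets. Then $v_L(\Pi)=j(l+1+m)$. By (1.1) we have $|Z|(l+1+m)=|H|(u+1)$. This proves (3).

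Note that $v_L(hs-h's)=i(h^{-1}h')$. Let $h\in S\setminus T$. The coset $hZ$ contains $j-1$ other elements of $S$, the coset $Z$ contains $j+1$, and each remaining coset contains $j$. Hence
$$v_L(d_h)=(j-1)(l+1)+jm+i(h)<v_L(\Pi),$$
so $c_h\equiv0$ modulo $s$.

Now let $z\in T$. For $h'\notin Z$ we have $v_L(zs-s)>v_L(s-h's)$, so $(s-h's)/(zs-h's)\equiv1$. By (1.2), $c_z$ is integral and
$$c_z\equiv\prod_{z'\in T\setminus\{z\}}(\iota(z)-\iota(z'))^{-1}\pmod s .$$
This proves (1).

Finally, $\mathcal O_L=\mathcal O_K[s]$, and the map $b\mapsto\sum_{h\in S}h(b)/d_h$ is $\mathcal O_K$-linear. It sends $s^a$ to the complete symmetric polynomial of degree $a-|S|+1$ in the elements $hs$, $h\in S$, understood as zero in negative degree. So it preserves $\mathcal O_L$, which is (2). ∎

## 4. Discrepancies of quotients

### 4.1. The generic arc of a divisor

Fix an integer $\ell\ge1$ and a prime divisor $D$ on a smooth variety $Y'$ with a birational morphism to $Y$. After shrinking $Y'$, choose an étale map $y=(y_1,\dots,y_d)\colon Y'\to\mathbb A^d$ with $D=\{y_1=0\}$.

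Take indeterminates $y_{ij}$ for $1\le i\le d$ and $j\ge0$, except that we set $y_{1j}=0$ for $j<\ell$. Let $\Omega$ be an algebraic closure of the field they generate over $k$, and let $K=\Omega((t))$. The $\Omega[[t]]$-point $(\sum_jy_{ij}t^j)_i$ of $\mathbb A^d$ is centered at the generic point of a hyperplane, so it lifts to $Y'$. We obtain an embedding $k(Y)\subseteq K$ under which $\operatorname{ord}$ restricts to $\ell\operatorname{ord}_D$.

Let $L$ be a compositum of $K$ and $k(X)$. It is Galois over $K$, and its group $H$ is a subgroup of $G$. On $k(X)$ we have $\operatorname{ord}=\ell w$, where $w$ is a divisorial valuation extending $\operatorname{ord}_D$. Since $X\to Y$ is finite, there is an induced map $\operatorname{Spec}\mathcal O_L\to X$. Its closed point is a point $x\in X(\Omega)$ fixed by $H$. We write $\mathcal O_x\subseteq\mathcal O_L$ for the local ring of $X$ at the image of $x$.

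Let $\omega$ generate the canonical sheaf over $\mathcal O_x$, and write $\omega=\theta\,dy_1\wedge\dots\wedge dy_d$. By (2.1),
$$\ell A(\operatorname{ord}_D)=\ell+\operatorname{ord}\theta.\tag{4.1}$$

**Lemma 4.1.** *If $\ell=|G|$, then $H$ is a $p$-group.*

*Proof.* Let $h\in H$ have order $m$ prime to $p$, and let $z$ be a uniformizer of $\mathcal O_w$. The ramification index $e$ of $w$ over $k(Y)$ divides $|G|$. So $v_L(z)=|H|\ell/e$ is divisible by $m$. For a uniformizer $s$ of $L$, the residue of $hs/s$ is an $m$-th root of unity. Hence $hz/z$ has residue $1$.

Also $h$ acts trivially on the residue field of $w$, which lies in $\Omega$. Thus $h$ acts trivially on the graded ring of $\mathcal O_w$. Its order is prime to $p$, so $h=1$. ∎

Return to an arbitrary $\ell$. Let $k'$ be a field of definition of $L$ with $N=\operatorname{trdeg}(k'/k)$ finite. Let $L'$ be the corresponding extension of $K'=k'((t))$, with uniformizer $s$.

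Put $R=k(X)\otimes_kL'$, with the diagonal action of $H$. Multiplication gives an equivariant homomorphism $\operatorname{ev}\colon R\to L$. Extend the derivations $\partial/\partial y_j$ of $k(X)$ to $R$ by $L'$-linearity. For $f=(f_1,\dots,f_d)\in R^d$ put
$$J(f)=\operatorname{ev}\det(\partial f_i/\partial y_j)\in L .$$

**Proposition 4.2.** *If $\operatorname{ev}(f_i)\in\mathcal O_L$ for all $i$, then $\operatorname{ord}J(f)\ge-\ell-N$.*

*Proof.* *Reduction to invariant functions.* By Galois descent, $f_i=\sum_{0\le a<|H|}s^af_{ia}$ with $f_{ia}\in R^H$. We have $\operatorname{ev}(f_{ia})\in K$. The $s^a$ form a basis of $\mathcal O_L$ over $\mathcal O=\Omega[[t]]$, so in fact $\operatorname{ev}(f_{ia})\in\mathcal O$. Since $J$ is $L'$-multilinear, we may assume that $f_i\in R^H$. We may also assume that $J(f)\ne0$.

Choose a $G$-stable affine open subset $U\subseteq X$ on which $y$ is étale, small enough that all $f_i$ lie in $\mathcal O_X(U)\otimes_kL'$. Let
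$$W=\operatorname{Spec}\,(\mathcal O_X(U)\otimes_kL')^H .$$
This is a form of $U$ over $K'$. We have two morphisms $y,f\colon W\to\mathbb A^d_{K'}$, and $y$ is étale. The map $\operatorname{ev}$ defines a point $P\in W(K)$, at which $f$ is étale.

*Inverting $f$ near $P$.* For a point $Q\in W(K)$ at which $f$ is étale, put
$$\Lambda(Q)=\big((\partial f_i/\partial y_j)(Q)\big)^{-1}\mathcal O^d\subseteq K^d .$$
By the inverse function theorem over the complete field $K$, the following holds for all large $m$:

$(*)$ for every $b\in f(P)+t^m\mathcal O^d$ there is a point $Q\in W(K)$ at which $f$ is étale, such that $f(Q)=b$, $\Lambda(Q)=\Lambda(P)$ and $y(Q)-y(P)\in t^m\Lambda(P)$.

Fix such an $m$ with $t^m\Lambda(P)\subseteq\mathcal O^d$. Then fix $m'\ge\ell$ with $t^{m'}\mathcal O^d\subseteq t^m\Lambda(P)$. Let $k''\subseteq\Omega$ be the algebraic closure of the field generated over $k'$ by the coefficients of $f(P)$ modulo $t^m$. Since $f(P)\in\mathcal O^d$,
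$$\operatorname{trdeg}(k''/k)\le N+dm .$$

*Counting parameters.* Let $\sigma\in\operatorname{Aut}(\Omega/k'')$. It acts on $K$, fixing $K'$ and preserving $\operatorname{ord}$. So it acts on $W(K)$, and $(*)$ holds at $\sigma P$ with the same $m$. We have $f(\sigma P)\equiv f(P)$ modulo $t^m$. Applying $(*)$ at $\sigma P$ with $b=f(P)$ gives
$$\sigma\big(y(P)+t^m\Lambda(P)\big)=y(Q)+t^m\Lambda(Q),$$
where $Q$ is a point over $f(P)$ at which $f$ is étale. There are only finitely many such $Q$.

Let $\bar y\in(\mathcal O/t^{m'})^d=\Omega^{dm'}$ be the class of $y(P)$. We have shown that the conjugates of $\bar y$ over $k''$ lie in finitely many affine subspaces, each of dimension
$$\operatorname{length}\big(t^m\Lambda(P)/t^{m'}\mathcal O^d\big)=d(m'-m)+\operatorname{ord}J(f).$$
The field $\Omega$ is algebraically closed of infinite transcendence degree over $k''$. So these conjugates are Zariski dense in the base change to $\Omega$ of the $k''$-variety with generic point $\bar y$. Hence
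$$\operatorname{trdeg}(k''(\bar y)/k'')\le d(m'-m)+\operatorname{ord}J(f).$$
By construction $\operatorname{trdeg}(k(\bar y)/k)=dm'-\ell$. Therefore
$$dm'-\ell\le N+dm+d(m'-m)+\operatorname{ord}J(f),$$
which is the assertion. ∎

**Theorem 4.3.** *If $H=1$, then $A(\operatorname{ord}_D)\ge A_X(w)$. If $H\neq1$, let $u$ be the last break of $L/K$ and let $\iota$ be the embedding of its last ramification group defined by $s$. Then*
$$\ell A(\operatorname{ord}_D)\ \ge\ (u+1)\operatorname{age}(T_xX,\iota)-N .$$

*Proof.* Suppose that $H=1$. We may take $k'=k$, so that $N=0$. Let $z_1,\dots,z_d\in\mathcal O_w$ be as in Section 2.2, and put
$$f=(z_1\otimes t^{-\operatorname{ord}z_1},z_2,\dots,z_d).$$
Then $\operatorname{ord}J(f)=\operatorname{ord}\theta-\ell A_X(w)$. The claim follows from Proposition 4.2 and (4.1).

Suppose that $H\ne1$, and let $Z$ be the last ramification group. Let $M$ be the cotangent space of $X$ at $x$. It is spanned over $\Omega$ by the $d\xi$ with $\xi\in\mathcal O_x$. By Lemma 2.1 there is a basis of $M$, adapted to the filtration by the $I_jM$, of the form
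$$\mu_{T_1}d\xi_1,\ \dots,\ \mu_{T_d}d\xi_d,\qquad \xi_i\in\mathcal O_x,\quad T_i\subseteq Z,\quad|T_i|=j_i+1,$$
with $\sum_ij_i=|Z|\operatorname{age}(T_xX,\iota)$.

Let $c_{i,h}$ and $\Pi_i$ be given by Proposition 3.2 for $T_i$. Put
$$f_i=\sum_{h\in H}h(\xi_i)\otimes c_{i,h}\ \in\ \mathcal O_x\otimes_k\mathcal O_{L'} .$$
By Proposition 3.2(1), the differential $df_i$ reduces to $\mu_{T_i}d\xi_i$ in $M$. So $df_1\wedge\dots\wedge df_d$ is $\omega$ times an element whose evaluation is a unit. That is, $\operatorname{ord}J(f)=\operatorname{ord}\theta$.

By Proposition 3.2(2), we have $\operatorname{ev}(f_i/\Pi_i)\in\mathcal O_L$. Proposition 4.2, applied to the $f_i/\Pi_i$, gives
$$\operatorname{ord}\theta-\sum_i\operatorname{ord}\Pi_i\ge-\ell-N .$$
By Proposition 3.2(3), the sum equals $(u+1)\operatorname{age}(T_xX,\iota)$. Now use (4.1). ∎

### 4.2. Lower bounds

*Proof of Theorem A, (1).* Let $D$ be a prime divisor over $Y$ and take $\ell=|G|$. By Lemma 4.1, $|H|=p^n$ for some $n$. If $n=0$, then $A(\operatorname{ord}_D)\ge A_X(w)>0$.

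If $n>0$, then $\iota$ is additive. By Proposition 3.1 and (3.1) we can take $N\le n(1-1/p)(u+1)$. Theorem 4.3 gives
$$\ell A(\operatorname{ord}_D)\ge(u+1)\big(\operatorname{age}(T_xX,\iota)-(1-1/p)n\big).$$
By Lemma 2.2 this age is an additive age at a point $x'\in X(k)$ with $n(x')\ge n$. So the right side is positive under the first hypothesis and nonnegative under the second. ∎

*Proof of Theorem A, (2).* Suppose that all multiplicative ages are $\ge1$ (resp. $>1$). Let $D$ be an exceptional divisor over $Y$ and take $\ell=1$. There are three cases.

- If $H=1$, then $w$ has value group $\mathbb Z$, and its center on $X$ has codimension at least two. So $A(\operatorname{ord}_D)\ge A_X(w)\ge2$.
- If $H\neq1$ has order prime to $p$, then $u=0$ and we can take $N=0$. By Theorem 4.3 and Lemma 2.2, $A(\operatorname{ord}_D)$ is at least some multiplicative age. So it is $\ge1$ (resp. $>1$).
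- If the $p$-part of $|H|$ is $p^n>1$, then $\iota$ is additive, and its age is at least $n+1$ by Lemma 2.2. Proposition 3.1 and Theorem 4.3 give
$$A(\operatorname{ord}_D)\ge(u+1)(n+1)-n\lceil u\rceil>1 .$$

Thus $Y$ is canonical (resp. terminal).

The converse is the classical argument. Let $x\in X(k)$, let $E\subseteq G_x$ have order $q$, and let $\iota$ be a multiplicative embedding of $E$. Choose local coordinates $\xi_i$ at $x$ with $e\xi_i=\iota(e)^{a_i}\xi_i$ and $0\le a_i<q$. Let $w$ be the monomial valuation with weights $a_i$, so that $A_X(w)=q\operatorname{age}(T_xX,\iota)$.

The group $E$ acts by $\iota^m$ on the part of degree $m$ of the graded ring of $w$. So $w$ takes values in $q\mathbb Z$ on $k(Y)$, and its restriction is $q'\operatorname{ord}_D$ with $q'\ge q$. The center of $w$ is fixed pointwise by $E$, so $D$ is exceptional. By (2.1), $A(\operatorname{ord}_D)\le\operatorname{age}(T_xX,\iota)$. ∎

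**Corollary 4.4.** *Suppose that for every $x\in X(k)$ the $k[G_x]$-module $T_xX$ has a nonzero projective summand. Then $(Y,B)$ is log canonical, and it is klt if $p>2$. In particular this holds for every faithful representation with a nonzero projective summand.*

*Proof.* Put $n=n(x)$. The restriction of $T_xX$ to a $p$-subgroup of order $q>1$ has a free summand of rank $p^n/q$. So every additive age at $x$ is at least
$$\frac{p^n}q\cdot\frac{q-1}2\ge\frac{p^n}2\Big(1-\frac1p\Big).$$
Now $p^n\ge2n$, with strict inequality if $p>2$. Apply Theorem A, (1). ∎

### 4.3. Upper bounds

*Proof of Theorem A, (3).* Let $E\subseteq G$ have order $q$, and let $\iota$ be an additive embedding of $E$. Let $\Phi(z)\in\operatorname{End}(V)[z]$ be the polynomial of degree $<q$ with $v\Phi(\iota(e))=v\cdot e$. The difference $\Phi(z+z')-\Phi(z)\Phi(z')$ has degree $<q$ in each variable and vanishes on $\iota(E)\times\iota(E)$. So it is zero.

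Write $\Phi(z)=\sum_j\Phi_jz^j$. If $\deg v\le m$, then $v\Phi(z)\Phi(z')=v\Phi(z+z')$ has total degree at most $m$. Hence
$$\deg(v\Phi_j)\le m-j.\tag{4.2}$$

Let $v_i$ be an adapted basis, with dual coordinates $\xi_i$. Let $w$ be the monomial valuation with $w(\xi_i)=\deg v_i$. It is nontrivial because the action is faithful, and $A_X(w)=q\operatorname{age}(V,\iota)$. Extend $w$ monomially to $k[V][z]$ by $w(z)=-1$.

For $f\in k[V]$ put $\tilde f(v,z)=f(v\Phi(z))$. By (4.2) we have $w(\tilde\xi_i)\ge w(\xi_i)$. Therefore $w(\tilde f)\ge w(f)$ for all $f\in k[V]$.

Let $E'\subseteq E$ be a subgroup of order $q'$, and put $Q(z)=\prod_{e'\in E'}(z-\iota(e'))$. If $f$ is $E'$-invariant, then $\tilde f$ is invariant under translation of $z$ by $\iota(E')$. So
$$\tilde f=\sum_{j\ge0}f_j\,Q(z)^j,\qquad f_j\in k[V],\quad f_0=f.$$
The initial form of $Q^j$ is $z^{jq'}$, so $w(\tilde f)=\min_j(w(f_j)-jq')$. Hence $w(f_j)\ge w(f)+jq'$. For $e\in E$ it follows that
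$$w(ef-f)=w\Big(\sum_{j\ge1}f_j\,Q(\iota(e))^j\Big)\ge w(f)+q' .$$
Thus the elements of $E$ have level $\ge q'$ on $k(V)^{E'}$.

Apply Lemma 2.3 along a maximal chain of subgroups of $E$. We get
$$\delta_w(k(V)/k(V)^E)\ge(p-1)(1+p+\dots+q/p)=q-1 .$$
By (2.1), $A(w_0)\le q\operatorname{age}(V,\iota)-(q-1)$. This proves the claim for log canonical pairs. For klt pairs the integer $q\operatorname{age}(V,\iota)$ exceeds $q-1$, so the age is at least $1$. ∎

*Proof of Theorem B.* Let $P$ be a Sylow $p$-subgroup of $G_x$. It acts unipotently on the cotangent space. So there are local coordinates $\xi_1,\dots,\xi_d$ at $x$ such that
$$g\xi_i-\xi_i\in\sum_{j>i}k\,\xi_j+\mathfrak m_x^2\qquad(g\in P).$$
Let $w$ be the monomial valuation with $w(\xi_i)=d+i-1$. The elements of $\mathfrak m_x^2$ have value at least $2d=w(\xi_d)+1$. Hence all elements of $P$ have level $\ge1$. By (2.1) and Lemma 2.3,
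$$0\le A(w_0)\le\frac{d(3d-1)}2-(p-1)\,n(x).$$
For a linear action we may take $x=0$ and $P\ne1$. There are no terms in $\mathfrak m_x^2$, and the weights $w(\xi_i)=i-1$ give the second inequality.

In what follows, "bounded" means bounded in terms of $d$. Let $\bar G$ be the image of $G_x$ in $\operatorname{GL}(T_xX)$. The kernel is a $p$-group, so its order is bounded.

If $p\nmid|\bar G|$, the representation lifts to characteristic zero, and Jordan's theorem gives an abelian subgroup of $\bar G$ of bounded index. Otherwise $p$ and $n(x)$ are bounded. Brauer and Feit [BF66] proved that a finite subgroup of $\operatorname{GL}_d(k)$ has an abelian normal subgroup whose index is bounded in terms of $d$, $p$ and the order of its Sylow $p$-subgroups. So we reach the same conclusion.

The prime-to-$p$ part of this abelian subgroup still has bounded index. By the Schur–Zassenhaus theorem it lifts isomorphically to a subgroup of $G_x$, again of bounded index. The normal core of this lift is the required subgroup. ∎

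**Example 4.5.** Let $G=\mathbb F_p^n$ act on $V_0=k^n\oplus k$ by $(a,b)\cdot g=(a+bg,b)$. Let $V=V_0^{\oplus m}$. For $m\ge2$ the action is free in codimension one.

Let $E\subseteq G$ have order $q>1$, and let $\iota$ be an additive embedding of $E$. The coordinates of $e\in E\subseteq k^n$ span $\operatorname{Hom}(E,k)$, which has the basis $\iota,\iota^p,\dots,\iota^{q/p}$. So $(a,b)$ has degree $q/p$ if $b\neq0$, and it is fixed if $b=0$. Hence every additive age of $V$ equals $m/p$.

Let $w$ give weight $1$ to the $m$ coordinates $b$ and weight $0$ to the others. All elements of $G$ have level $\ge1$, so $A(w_0)\le m-n(p-1)$. Together with Theorem A, (1), this gives
$$(Y,B)\text{ is klt}\iff \frac mp>\Big(1-\frac1p\Big)n,$$
and likewise for log canonicity with $\ge$. So the constant in Theorem A, (1), is optimal for all $p$ and $n$. The example also shows that the condition in Theorem A, (3), is not sufficient.

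**Remark 4.6.** The condition in Theorem A, (1), is not necessary. Let $(\mathbb Z/p)^n$ act on $(k^p\oplus k^p)^n$, with each factor acting on its own summand by two copies of the regular representation. Each factor has age $p-1$, whatever the value of $n$. The action is free in codimension one, and the quotient is canonical because all quotients by permutation representations are [Yas24b].

### 4.4. Moduli of curves

We use two facts about a smooth projective curve $C$ of genus $g\ge2$, both valid in every characteristic. Abelian subgroups of $\operatorname{Aut}C$ have order at most $4g+4$ [Nak87]. The order of $\operatorname{Aut}C$ is at most an absolute constant times $g^4$ [Sti73].

*Proof of Corollary C.* Let $g\ge7$. Write $M_g=X/G$, where $X$ is the smooth moduli space of curves with a symplectic level structure of level at least $3$ and prime to $p$ [DM69]. The stabilizer of a point is the automorphism group of the corresponding curve $C$. The cotangent space is $M=H^0(C,\omega_C^{\otimes2})$.

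Put $r=2g-3$. By Riemann–Roch, any $r$ points of $C$ impose independent conditions on $M$. Let $E\subseteq\operatorname{Aut}C$ have order $q>1$, and let $\iota$ be an embedding of either kind. By Lemma 2.1 we can bound its age below by replacing $M$ with a quotient module.

*Case 1: $q\le r$.* Restriction to $\lfloor r/q\rfloor$ free orbits maps $M$ onto a free $k[E]$-module of rank $\lfloor r/q\rfloor$. So the age is at least $\lfloor r/q\rfloor(q-1)/2\ge r/8$.

*Case 2: $q>r$ and $E$ is cyclic.* Restriction to one free orbit maps $M$ onto a submodule of $k[E]$ of dimension at least $r$. If $\iota$ is multiplicative, this submodule is a sum of distinct characters. If $\iota$ is additive, then $q=p$ and it is a single Jordan block. In both cases the age is at least
$$\frac{r(r-1)}{2q}\ge\frac{r(r-1)}{8g+8}.$$

*Case 3: $q>r$ and $E$ is not cyclic.* Then $E$ is elementary abelian and $p^2\le q\le4g+4$. Choose a subgroup $E'$ of index $p$ if $p$ is odd, and of index $4$ if $p=2$. It is nontrivial of order at most $r$, and its index is at most $\sqrt{4g+4}$. The space $I_j$ for $E'$ is contained in the one for $E$. By Lemma 2.1 and Case 1, the age of $E$ is at least $r/(8\sqrt{4g+4})$.

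So all ages are at least $c\sqrt g$ for an absolute constant $c>0$. On the other hand $n(x)\le\log_2|\operatorname{Aut}C|=O(\log g)$, uniformly in $p$. For $g$ beyond an absolute bound, every age at $x$ therefore exceeds $n(x)+1$.

An element of prime order which fixes a divisor pointwise has age less than $1$ at a general point of that divisor. So $G$ acts freely in codimension one, and Theorem A, (2), shows that $M_g$ is terminal. ∎
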